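\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\zplus}{\mathbb{Z}_+}
\newcommand{\vc}{\mathbf}
\newcommand{\vl}{\boldsymbol{\lambda}}
\newcommand{\ssn}{{(n)}}
\newcommand{\ssk}{{(k)}}
\newcommand{\ovb}{\overline{b}}
\newcommand{\ova}{\overline{a}}
\newcommand{\ovva}{\overline{\mathbf{a}}}
\newcommand{\ovq}{\overline{Q}}
\newcommand{\ovvq}{\overline{\mathbf{Q}}}

\begin{document}

\title{A Pathwise Proof of the Random Fluid Limit\\ of an Overloaded Polling Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
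\maketitle

\begin{abstract}
Frolkova, Foss and Zwart showed that an overloaded cyclic polling system with multigated service has a random fluid limit. Their proof rests on the multitype Kesten--Stigum theorem and on a moment estimate for the $M/G/1$ busy period. We give a short proof that needs neither. Work conservation keeps the population of the same order as the elapsed time, and a strong law with an error term then reduces the problem to the convergence of an infinite product. The moment assumption, the mode of convergence and the law of the limit are unchanged. We also show that a non-constant gating index has to be drawn per customer, as the branching property requires: if a whole visit shares it, the theorem fails.

\vspace{2ex}\textit{Keywords:} Cyclic polling, overload, random fluid limit, work conservation, strong law of large numbers, branching processes.

\vspace{2ex}\textit{MSC2010:} Primary 60K25, 60F17; Secondary 60J80, 90B22.
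\end{abstract}

\section{Introduction}

In a polling model, one server divides its time between several queues; see Takagi~\cite{Takagi} for background. We consider the cyclic model with Poisson arrivals and zero switchover times. The service disciplines are multigated, a class that ranges from gated to exhaustive service and goes back to van Wijk {\it et al.}~\cite{Wijk}. Resing~\cite{Resing} showed that, for disciplines with a branching property, the queue lengths observed once per cycle form a multitype branching process (MTBP).

Frolkova, Foss and Zwart~\cite{FFZ} studied this model when each queue is stable on its own but the total load exceeds one. They found a number $\rho>1$ such that the queue length process, with time and space scaled by $\rho^n$, converges a.s. The limit is a fixed piecewise linear curve dilated by a random factor $\xi$, whose law they identified. Liu {\it et al.}~\cite{Liu} added customer rerouting, and Wang {\it et al.}~\cite{Wang} considered general branching-type disciplines.

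The proof in~\cite{FFZ}, which is also followed in~\cite{Liu}, starts from the Kesten--Stigum theorem~\cite{KS,KLPP} and the absolute continuity of its limit. To check the hypothesis of that theorem, an $x\log x$ moment is carried from service times to busy periods, then to renewal counts at dependent random times, and finally to the offspring over a whole cycle. A law of large numbers for arrays and a case analysis then produce the fluid limit. The present paper does without all of these. Apart from basic probability, it quotes only Perron's theorem, Doob's $L^2$ inequality and L\'evy's zero--one law.

The idea is easiest to see for two identical queues with exhaustive service, arrival rate $\lambda$ and service rate $\mu\in(\lambda,2\lambda)$. At the $n$-th switching instant $s_n$, the system holds about $(2\lambda-\mu)s_n$ customers. They are all in one queue, which drains at rate $\mu-\lambda$. Hence
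\[
s_{n+1}=\theta s_n(1+\varepsilon_n),\qquad \theta=\lambda/(\mu-\lambda)>1,
\]
where $\varepsilon_n$ is controlled by the relative errors in the strong law of large numbers (SLLN) for arrivals and services up to a time of order $s_n$. Since $\varepsilon_n\to0$, the $s_n$ grow geometrically. Under an $x\log x$ moment, such errors are summable along \emph{every} geometrically growing sequence, random or not. So $s_n/\theta^n$ converges as an infinite product, and its limit is automatically positive. Positivity is the delicate point of the Kesten--Stigum theorem. In the general model, $\theta$ becomes a matrix, and we apply the same argument to the projection on its Perron eigenvector.

Several ingredients are borrowed. The truncation behind our strong law is standard in the $x\log x$ theory; see Asmussen~\cite{Asmussen}, and Asmussen \& Kurtz~\cite{AK} for related rates. Geometric growth is obtained from summable perturbations in, for example, Klebaner~\cite{Klebaner}, and the convergence of types is derived from the SLLN in Kurtz {\it et al.}~\cite{KLPP}. MacPhee {\it et al.}~\cite{MacPhee} compare a different transient polling model with deterministic dynamics. The product form of the mean matrix appears in~\cite{Liu}. The convexity step in Lemma~\ref{lem:log} and the workload balance both come from~\cite{FFZ}, where the balance converts the Kesten--Stigum limit into a limit for the cycle times. Our contribution is to use the balance first, and with an error term, so that it replaces that theorem.

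Section~\ref{sec:model} sets up the model and clarifies the meaning of a random gating index. Section~\ref{sec:MTBP} states the properties of the embedded MTBP, and Section~\ref{sec:fluid} states the fluid limit theorems. Their proofs occupy Sections~\ref{sec:proofs3} and~\ref{sec:proofs4}. The Appendix, on which these proofs do not depend, treats gating indices shared by a whole visit.

\paragraph{Notation}
Vectors are boldface rows of length $I$, and $\vc e_i$ is the $i$-th unit vector. Inequalities between vectors are coordinate-wise. We put $|\vc x|:=\sum_i|x_i|$, $\vc x^{\vc k}:=\prod_i x_i^{k_i}$ and $\binom{\vc k}{\vc l}:=\prod_i\binom{k_i}{l_i}$. The fractional part of a real $x$ is $\{x\}$, and $\log^+x:=\log\max(x,1)$. References to statements of~\cite{FFZ} follow the arXiv version.

\section{Model description}\label{sec:model}

\paragraph{Cyclic polling}
The server visits queues $1,\ldots,I$ in this order, over and over, and loses no time in switching. One round of $I$ visits is a {\it session}. Session $n\in\zplus$ begins at time $t^\ssn$, with $t^{(0)}=0$. Its visit to queue $i$ occupies the possibly empty interval $[t_i^\ssn,t_{i+1}^\ssn)$, and $t_{I+1}^\ssn=t^{(n+1)}$. If the system is non-empty at $t^\ssn$, then $t_1^\ssn=t^\ssn$. Otherwise the server waits, and $t_1^\ssn$ is the time of the next arrival. There is no other idling.

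\paragraph{Multigated service}
Each customer found in queue $i$ at the start of a visit forms generation $0$ of a new {\it family}. Customers who join queue $i$ while a member of generation $g$ is in service belong to generation $g+1$ of the same family. A family has a {\it gating index} $x\in\zplus\cup\{\infty\}$: its generations $g<x$ are served during the visit, and generation $x$ stays behind. The server takes the generations one after another, each in order of arrival. If all families have index $x$, the visit thus consists of at most $x$ gated phases. Gated service is $x=1$, and exhaustive service is $x=\infty$.

\paragraph{Stochastic assumptions}
The arrival process $E_i(\cdot)$ of queue $i$ is Poisson with rate $\lambda_i>0$, and $\vl:=(\lambda_1,\ldots,\lambda_I)$. Successive service times at queue $i$ are i.i.d.\ copies of a positive variable $B_i$ with mean $1/\mu_i$. The indices of successive families at queue $i$ are i.i.d.\ copies of a variable $X_i$. All these primitives are independent. We require $\pr\{X_i\ge1\}>0$, which is implicit in~\cite{FFZ}, since otherwise queue $i$ is never served. Put $r_i:=\lambda_i/\mu_i$.

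\begin{assumption}
All $r_i<1$, and $\kappa:=\sum_{i}r_i-1>0$. In particular, $I\ge2$.
\end{assumption}

\begin{assumption}\label{ass:log}
All $\ex B_i\log^+B_i<\infty$.
\end{assumption}

The vector of queue lengths at time $t$ is $\vc Q(t)$. Unless stated otherwise, $\vc Q(0)=\vc 0$.

Visits are a.s.\ finite because $r_i<1$. Given the past, each session completes a service with probability at least $\min_i\pr\{X_i\ge1\}$. So infinitely many services are completed, and $t^\ssn\to\infty$ a.s.

\begin{remark}\label{rem:index}
In~\cite{FFZ}, the model is described with one index per visit, while the proof starts from Property~\ref{pty} below. The two agree when the $X_i$ are constants. Otherwise a shared index makes the families dependent, and it gives a branching process in a random environment, as in Vatutin~\cite{Vatutin}. We draw one index per family, which yields exactly the offspring law prescribed by Property~1 of~\cite{FFZ}, for every distribution of $X_i$. No valid case is lost in this way: by Proposition~\ref{prop:shared}, the theorems are false for every non-constant shared index.
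\end{remark}

\section{Connection with MTBP's}\label{sec:MTBP}

Given the past, the arrivals during a service at queue $i$ are distributed as $(E_1,\ldots,E_I)(B_i)$. So the families at queue $i$ are independent Galton--Watson trees with offspring variable $A_i:=E_i(B_i)$ of mean $r_i$, each cut at an independent generation $X_i$. The {\it visit offspring} of a family consists of the members it leaves in queue $i$ and the customers who join other queues while it is served.

\begin{property}\label{pty}
A visit to queue $i$ replaces each customer found there by the visit offspring of that customer's family. These offspring, listed over all visits, are i.i.d.\ copies of a vector $\check{\vc L}_i=(\check L_{i,1},\ldots,\check L_{i,I})$, and each is independent of the history before its visit.
\end{property}

Let $\vc L_i$ have the law of $\vc Q(t^{(1)})$ given $\vc Q(0)=\vc e_i$. Composing $I$ visits shows that $\{\vc Q(t^\ssn)\}$ is an MTBP with offspring vectors $\vc L_i$, except that from $\vc 0$ it jumps according to
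\[
G(\vc k):=\sum\nolimits_i\lambda_i\pr\{\vc L_i=\vc k\}\Big/\sum\nolimits_i\lambda_i .
\]
Stopping this chain at $\vc 0$ gives an ordinary MTBP $\{\vc Z^\ssn\}$. Let $q_i$ be its extinction probability from $\vc e_i$, and put $\vc q:=(q_1,\ldots,q_I)$ and $q_G:=\sum_{\vc k}G(\vc k)\vc q^{\vc k}$.

Let $M=(m_{i,j})$ be the matrix with rows $\ex\vc L_i$. With $r_i^\infty:=0$, put
\[
\check m_{i,i}:=\ex r_i^{X_i}<1,\qquad \gamma_i:=\frac{1-\check m_{i,i}}{\mu_i-\lambda_i},\qquad \vc d_i:=\vl-\mu_i\vc e_i,
\]
and define matrices $M_i$ by $\vc xM_i:=\vc x+\gamma_ix_i\vc d_i$.

\begin{lemma}\label{lem:mean}
We have $\ex\check L_{i,i}=\check m_{i,i}$, $M_i\ge0$ and $M=M_1\cdots M_I$. Each column of $M$ is either positive or zero. There are $\rho>1$, a positive vector $\vc u$ and a non-negative vector $\vc v$ with $v_1>0$ such that
\begin{equation}\label{eq:perron}
M\vc u^T=\rho\vc u^T,\quad \vc vM=\rho\vc v,\quad \vc v\vc u^T=1,\quad (M/\rho)^k\to\vc u^T\vc v\ \text{ as }k\to\infty.
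\end{equation}
\end{lemma}

We need only one moment beyond the mean.

\begin{lemma}\label{lem:log}
For all $i$, $\ex\check L_{i,i}\log^+\check L_{i,i}<\infty$.
\end{lemma}

Write $w(\vc x):=\sum_ix_i/\mu_i$ for the mean work in a population $\vc x$, and set $\alpha:=w(\vc v)/\kappa$. The next result is the core of the paper.

\begin{proposition}\label{prop:growth}
For any initial state, a.s., the system is non-empty from some time on, and there is a $\zeta\in(0,\infty)$ such that
\[
\vc Q(t^\ssn)/\rho^n\to\zeta\vc v\quad\text{and}\quad t^\ssn/\rho^n\to\alpha\zeta .
\]
\end{proposition}

It yields everything we need to know about $\{\vc Z^\ssn\}$.

\begin{proposition}\label{prop:Z}
We have $q_G<1$ and $0<q_i<1$ for all $i$. For any law of $\vc Z^{(0)}$, a.s.\ $\vc Z^\ssn/\rho^n\to W\vc v$, where $W$ vanishes exactly on extinction and has no atoms in $(0,\infty)$.
\end{proposition}

When $\vc Z^{(0)}=\vc e_i$, we denote $W$ by $\zeta_i$.

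\section{Fluid limit}\label{sec:fluid}

The following are Theorems 1 and 2 of~\cite{FFZ}, with two evident misprints corrected. Let $\eta_n:=\min\{k\colon t^\ssk\ge\rho^n\}$. Define $\ovb_1:=1$, $\ovva_1:=\vc v/\alpha$ and, for $i=1,\ldots,I$,
\begin{equation}\label{eq:constants}
\ovb_{i+1}:=\ovb_i+\big(v_i/\alpha+\lambda_i(\ovb_i-\ovb_1)\big)\gamma_i,\qquad
\ovva_{i+1}:=\ovva_i+(\ovb_{i+1}-\ovb_i)\vc d_i .
\end{equation}

\begin{theorem}\label{th:switch}
We have $1=\ovb_1<\dots<\ovb_{I+1}=\rho$, all $\ovva_i\ge\vc 0$, and $\ovva_{I+1}=\rho\ovva_1$. There is a random $\xi\in[1,\rho)$ such that, for $k\in\zplus$ and $i=1,\ldots,I+1$, a.s.\ as $n\to\infty$,
\begin{equation}\label{eq:switch}
t_i^{(\eta_n+k)}/\rho^n\to\rho^k\ovb_i\xi\quad\text{and}\quad \vc Q(t_i^{(\eta_n+k)})/\rho^n\to\rho^k\xi\ovva_i .
\end{equation}
For $x\in[1,\rho)$,
\begin{equation}\label{eq:law}
\begin{split}
\pr\{\xi\ge x\}=\frac1{1-q_G}\sum_{|\vc k|\ge1}G(\vc k)&\sum_{\vc l\le\vc k,\ |\vc l|\ge1}\binom{\vc k}{\vc l}(\vc 1-\vc q)^{\vc l}\vc q^{\vc k-\vc l}\\
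&\times\pr\Big\{\Big\{\log_\rho\Big(\alpha\sum_{i=1}^I\sum_{j=1}^{l_i}\xi_i^{(j)}\Big)\Big\}\ge\log_\rho x\Big\},
\end{split}
\end{equation}
where $\vc k,\vc l\in\zplus^I$, and the $\xi_i^{(j)}$ are independent, with the law of $\zeta_i$ given $\zeta_i>0$.
\end{theorem}

\begin{theorem}\label{th:fluid}
A.s.\ as $n\to\infty$,
\begin{equation}\label{eq:fluid}
\vc Q(\rho^n\,\cdot)/\rho^n\to\xi\ovvq(\cdot/\xi)\quad\text{uniformly on compact sets}.
\end{equation}
Here $\ovvq\colon[0,\infty)\to[0,\infty)^I$ is the continuous deterministic function with $\ovvq(0)=\vc 0$ and, for $k\in\mathbb Z$ and $i=1,\ldots,I$,
\begin{equation}\label{eq:Q1}
\ovvq(t)=\rho^k\ovva_i+(t-\rho^k\ovb_i)\vc d_i,\qquad t\in[\rho^k\ovb_i,\rho^k\ovb_{i+1}).
\end{equation}
Equivalently,
\begin{equation}\label{eq:Q2}
\ovq_i(t)=\begin{cases}
\rho^k\ova_{i,i}+(\lambda_i-\mu_i)(t-\rho^k\ovb_i),&t\in[\rho^k\ovb_i,\rho^k\ovb_{i+1}),\\
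\rho^{k+1}\ova_{i,i}-\lambda_i(\rho^{k+1}\ovb_i-t),&t\in[\rho^k\ovb_{i+1},\rho^{k+1}\ovb_i).
\end{cases}
\end{equation}
\end{theorem}

Finally, we state the fact announced in Remark~\ref{rem:index}. Sharing the indices does not affect $M$, so the constants above keep their values.

\begin{proposition}\label{prop:shared}
Change the model so that each visit to a queue $j$ draws one copy of $X_j$ for all its families. If some $X_i$ is not a.s.\ constant, then a.s.\ there is no $\xi\in[1,\rho)$ for which \eqref{eq:switch} or \eqref{eq:fluid} holds.
\end{proposition}

\section{Proofs for Section~\ref{sec:MTBP}}\label{sec:proofs3}

\subsection{Proof of Lemma~\ref{lem:mean}}

Generation $g$ of an uncut family at queue $i$ has mean size $r_i^g$. Hence $\ex\check L_{i,i}=\check m_{i,i}$, and the mean time spent on a family is $\mu_i^{-1}\ex\sum_{g<X_i}r_i^g=\gamma_i$. During this time, on average $\lambda_j\gamma_i$ customers join queue $j\ne i$. So $\ex\check{\vc L}_i=\vc e_iM_i$. Thus $M_i$ is the mean matrix of a visit to queue $i$, and $M=M_1\cdots M_I$.

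The last column of $M_1\cdots M_{I-1}$ is positive, since each $\lambda_I\gamma_i>0$. Multiplying by $M_I$, we see that the first $I-1$ columns of $M$ are positive. The last one is positive if $\check m_{I,I}>0$, and zero otherwise.

Perron's theorem \cite[Section~8.2]{HJ} states that \eqref{eq:perron} holds for any matrix with positive entries, with $\rho>0$ and positive $\vc u,\vc v$. If the last column of $M$ is zero, then
\[
M=\begin{pmatrix}M'&0\\ \vc h&0\end{pmatrix},\qquad M^k=\begin{pmatrix}(M')^k&0\\ \vc h(M')^{k-1}&0\end{pmatrix}
\]
with $M'$ and $\vc h$ positive. We then take $\rho,\vc u',\vc v'$ for $M'$ and put $\vc u:=(\vc u',\vc h\vc u'^T/\rho)$ and $\vc v:=(\vc v',0)$.

Finally, $w(\vc xM_i)=w(\vc x)+\kappa\gamma_ix_i$. Therefore $\rho w(\vc v)=w(\vc vM)\ge w(\vc v)+\kappa\gamma_1v_1$, and $\rho>1$. \qed

\subsection{Proof of Lemma~\ref{lem:log}}

The function $f(x):=x\log^+x$ is convex, and $f(xy)\le xf(y)+yf(x)$. Given $B_i$, the variable $A_i$ is Poisson, so
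\[
\ex[f(A_i)\mid B_i]=\lambda_iB_i\,\ex[\log(1+A_i)\mid B_i]\le\lambda_iB_i\log(1+\lambda_iB_i).
\]
By Assumption~\ref{ass:log}, $c:=\ex f(A_i)<\infty$. Let $N_g$ be the size of generation $g$ of an uncut family. Given $N_g=n\ge1$, the variable $N_{g+1}$ is an average of $n$ copies of $nA_i$, whence
\[
\ex[f(N_{g+1})\mid N_g=n]\le\ex f(nA_i)\le r_if(n)+cn .
\]
By induction, $\ex f(N_g)\le cg\,r_i^{g-1}$, which is bounded in $g$. Now $\check L_{i,i}$ is distributed as $N_{X_i}$, with $X_i$ independent of the $N_g$ and $N_\infty:=0$. \qed

\subsection{Preliminary results}

Call a non-decreasing function $\Delta\colon[0,\infty)\to[0,\infty)$ {\it negligible} if $\int_1^\infty\Delta(x)x^{-2}\,dx<\infty$. For $0<y<y'$, the integral over $[y,y']$ is at least $(1-y/y')\Delta(y)/y$. Consequently,
\begin{equation}\label{eq:negl}
\Delta(y)=o(y),\qquad\text{and}\qquad \sum_n\frac{\Delta(y_n)}{y_n}<\infty\ \text{ if }y_n>0,\ \liminf_n\frac{y_{n+1}}{y_n}>1 .
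\end{equation}
We write $R(x)$ for any scalar or vector whose norm is at most $\Delta(x)$, for a negligible $\Delta$ that may depend on the sample path but not on $n$ or $t$. Bounded terms and fixed linear combinations of terms $R(x)$ are again $R(x)$. A term $R(x')$ is also $R(x)$ if $x'=O(x)$, by which we mean $x'\le C(1+x)$ for a path-dependent constant $C$.

\begin{lemma}\label{lem:slln}
If $Y^{(1)},Y^{(2)},\ldots$ are i.i.d.\ copies of $Y\ge0$ and $\ex Y\log^+Y<\infty$, then a.s.\ $\sum_{k\le x}Y^\ssk=x\,\ex Y+R(x)$.
\end{lemma}

\begin{proof}
Let $\Delta(x):=\max_{0\le l\le x}|\sum_{k\le l}(Y^\ssk-\ex Y)|$. Split each $Y^\ssk$ according to whether it exceeds $\sqrt x$, and centre both parts. The lower part has variance at most $\sqrt x\,\ex Y$. Doob's $L^2$ inequality for the lower parts and the triangle inequality for the upper parts give
\[
\ex\Delta(x)\le2x^{3/4}\sqrt{\ex Y}+2x\,\ex[Y;\,Y>\sqrt x].
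\]
Hence $\ex\int_1^\infty\Delta(x)x^{-2}\,dx\le8\sqrt{\ex Y}+4\,\ex Y\log^+Y<\infty$.
\end{proof}

We apply Lemma~\ref{lem:slln} at each queue to the increments of $E_i(\cdot)$ over unit intervals, to the service times, and to the successive copies of $\check L_{i,i}$ (using Lemma~\ref{lem:log}). The dependence between these sequences is irrelevant, because we now argue on a single path. Let $T_i(t)$ be the time spent serving queue $i$ during $[0,t]$.

\begin{lemma}\label{lem:dynamics}
For any initial state, a.s., the system is non-empty from some time on, and
\begin{align}
Q_i(t)&=\lambda_it-\mu_iT_i(t)+R(t),\label{eq:balance}\\
w(\vc Q(t))&=\kappa t+R(t),\label{eq:work}\\
t_{i+1}^\ssn&=t_i^\ssn+\gamma_iQ_i(t_i^\ssn)+R(t^\ssn),\label{eq:time}\\
\vc Q(t_{i+1}^\ssn)&=\vc Q(t_i^\ssn)M_i+R(t^\ssn).\label{eq:visit}
\end{align}
\end{lemma}

\begin{proof}
Let $D_i(t)$ count the departures from queue $i$ in $[0,t]$. The time $T_i(t)$ lies between the sums of the first $D_i(t)$ and the first $D_i(t)+1$ service times. Also, $E_i(\cdot)$ is monotone and $D_i(t)\le Q_i(0)+E_i(t)=O(t)$. So Lemma~\ref{lem:slln} gives
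\begin{equation}\label{eq:ED}
E_i(t)=\lambda_it+R(t),\qquad D_i(t)=\mu_iT_i(t)+R(t),
\end{equation}
and \eqref{eq:balance} follows. Dividing \eqref{eq:balance} by $\mu_i$ and summing, we get
\[
w(\vc Q(t))=\kappa t+\Big(t-\sum\nolimits_iT_i(t)\Big)+R(t).
\]
The bracket is the idle time, which is non-negative. Hence $\vc Q(t)\ne\vc 0$ for large $t$. The idle time is then bounded, which proves \eqref{eq:work}.

Consider a visit $[s,s')=[t_i^\ssn,t_{i+1}^\ssn)$. By \eqref{eq:balance},
\begin{equation}\label{eq:drift}
\vc Q(s')=\vc Q(s)+(s'-s)\vc d_i+R(s').
\end{equation}
Let $K$ be the number of families founded at queue $i$ up to and including this visit. A customer who draws a non-zero index is served and never draws again. So at most $Q_i(0)+E_i(s)$ of the first $K$ indices are non-zero, and the SLLN gives $K=O(s)$. Now $Q_i(s')$ is the sum of the last $Q_i(s)$ among the first $K$ copies of $\check L_{i,i}$. By Lemma~\ref{lem:slln},
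\[
Q_i(s')=\check m_{i,i}Q_i(s)+R(s).
\]
Comparison with coordinate $i$ of \eqref{eq:drift} yields $s'-s=\gamma_iQ_i(s)+R(s')$. Since $Q_i(s)=O(s)$ and $R(s')=o(s')$, we have $s'=O(s)$. As $t_1^\ssn=t^\ssn$ for large $n$, all the $t_i^\ssn$ are therefore $O(t^\ssn)$. This gives \eqref{eq:time}, and substituting it into \eqref{eq:drift} gives \eqref{eq:visit}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:growth}}

Put $y_n:=\vc Q(t^\ssn)\vc u^T$ and consider large $n$ only. By \eqref{eq:work} and the positivity of $\vc u$, the ratio $y_n/t^\ssn$ stays away from $0$ and $\infty$. In particular $y_n\to\infty$, and $I$ applications of \eqref{eq:visit} give
\begin{equation}\label{eq:session}
\vc Q(t^{(n+1)})=\vc Q(t^\ssn)M+R(y_n).
\end{equation}
Multiplying by $\vc u^T$, we obtain
\[
y_{n+1}=\rho y_n(1+\varepsilon_n),\qquad \varepsilon_n=R(y_n)/y_n .
\]
By the first part of \eqref{eq:negl}, $y_{n+1}/y_n\to\rho>1$. By the second part, $\sum_n|\varepsilon_n|<\infty$. Hence $y_n/\rho^n$ converges to some $\zeta\in(0,\infty)$.

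The vectors $\vc z_n:=\vc Q(t^\ssn)/\rho^n$ are thus bounded, and $\vc z_n\vc u^T\vc v\to\zeta\vc v$. For fixed $k$, \eqref{eq:session} gives $\vc z_{n+k}=\vc z_n(M/\rho)^k+o(1)$, that is,
\[
\vc z_{n+k}-\zeta\vc v=\vc z_n\big((M/\rho)^k-\vc u^T\vc v\big)+o(1).
\]
Letting $n\to\infty$ and then $k\to\infty$ shows that $\vc z_n\to\zeta\vc v$. By \eqref{eq:work}, $t^\ssn/\rho^n\to\zeta w(\vc v)/\kappa=\alpha\zeta$. \qed

\subsection{Proof of Proposition~\ref{prop:Z}}

On survival, $\vc Z^\ssn=\vc Q(t^\ssn)$ for all $n$, so Proposition~\ref{prop:growth} gives the convergence with $W=\zeta>0$. On extinction, $W=0$.

If $q_G=1$, the system would empty infinitely often, contrary to Proposition~\ref{prop:growth}. So $q_G<1$, and hence $q_j<1$ for some type $j$ that can occur in a session offspring. Column $j$ of $M$ is non-zero, and therefore positive. Thus every type can produce type $j$, and all $q_i<1$. Also $q_i>0$, because the first customer may be served before anyone arrives.

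No value of any $\zeta_i$ has probability above $p:=\max_i\max(q_i,1-q_i)<1$. Adding an independent variable cannot increase the largest atom. Given $\vc Z^{(0)},\ldots,\vc Z^\ssn$, the variable $\rho^nW$ is a sum of independent copies of the $\zeta_i$, one for each member of generation $n$. So, for $x>0$,
\[
\pr\{W=x\mid\vc Z^{(0)},\ldots,\vc Z^\ssn\}\le p .
\]
By L\'evy's zero--one law, the left-hand side tends a.s.\ to $\ind\{W=x\}$. Hence $\pr\{W=x\}=0$. \qed

\section{Proofs for Section~\ref{sec:fluid}}\label{sec:proofs4}

\subsection{Proof of Theorem~\ref{th:switch}}

\paragraph{Switching instants}
Summing the second recursion in \eqref{eq:constants} gives $\ova_{i,i}=v_i/\alpha+\lambda_i(\ovb_i-\ovb_1)$. So \eqref{eq:constants} can be written as
\begin{equation}\label{eq:rec}
\ovb_{i+1}=\ovb_i+\gamma_i\ova_{i,i},\qquad \ovva_{i+1}=\ovva_iM_i .
\end{equation}
Thus all $\ovva_i\ge\vc 0$. Since $v_1>0$, induction shows that all $\ova_{i,i}>0$, and the $\ovb_i$ increase strictly. Starting from Proposition~\ref{prop:growth}, and comparing \eqref{eq:time}--\eqref{eq:visit} with \eqref{eq:rec}, we get by induction on $i$ that
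\begin{equation}\label{eq:limits}
t_i^\ssn/\rho^n\to\alpha\zeta\ovb_i,\qquad \vc Q(t_i^\ssn)/\rho^n\to\alpha\zeta\ovva_i,\qquad i=1,\ldots,I+1 .
\end{equation}
As $t_{I+1}^\ssn=t^{(n+1)}$, it follows that $\ovb_{I+1}=\rho$ and $\ovva_{I+1}=\rho\ovva_1$.

\paragraph{Distribution of $\xi$}
Write $\alpha\zeta=\rho^N\xi$ with $N\in\mathbb Z$ and $\xi\in[1,\rho)$. Let $\nu$ be the last $n$ with $\vc Q(t^\ssn)=\vc 0$. By the Markov property, given $\nu$, the sequence $\{\vc Q(t^{(\nu+1+n)})\}_{n\ge0}$ is distributed as $\{\vc Z^\ssn\}$ started from $G$ and conditioned to survive. Hence $\rho^{\nu+1}\zeta$ has the law of $W$ given $W>0$. Integer powers of $\rho$ do not affect $\xi$, so, with $\vc Z^{(0)}$ distributed according to $G$,
\[
\pr\{\xi\ge x\}=\pr\big\{W>0,\ \{\log_\rho(\alpha W)\}\ge\log_\rho x\big\}\big/(1-q_G).
\]
Given $\vc Z^{(0)}=\vc k$, the variable $W$ is a sum of independent terms, $k_i$ of which are copies of $\zeta_i$. Conditioning also on the numbers $l_i$ of positive terms of each type gives \eqref{eq:law}. Since $W$ has no positive atoms, $\xi>1$ a.s.

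\paragraph{Identification of $\eta_n$}
We have $t^{(n-N-1)}/\rho^n\to\xi/\rho<1$ and $t^{(n-N)}/\rho^n\to\xi>1$. So $\eta_n=n-N$ for large $n$, and \eqref{eq:switch} follows from \eqref{eq:limits}. \qed

\subsection{Proof of Theorem~\ref{th:fluid}}\label{sec:prooffluid}

The sets $J_i:=\bigcup_{k\in\mathbb Z}[\rho^k\ovb_i,\rho^k\ovb_{i+1})$ partition $(0,\infty)$. Define a continuous function $\vc F$ by
\[
F_i(t):=\lambda_it-\mu_i\int_0^t\ind\{s\in J_i\}\,ds .
\]
By \eqref{eq:switch}, $t_i^{(\eta_{n+k})}/\rho^n\to\rho^k\ovb_i\xi$ for every $k\in\mathbb Z$. So, for all $s>0$ outside a countable set,
\[
\ind\{\text{queue $i$ is in service at time }\rho^ns\}\to\ind\{s/\xi\in J_i\}.
\]
By bounded convergence, this also holds in $L^1$ on bounded intervals. The integral of the left-hand side over $[0,t]$ is $T_i(\rho^nt)/\rho^n$. Hence \eqref{eq:balance} and \eqref{eq:negl} give
\[
\vc Q(\rho^n\,\cdot)/\rho^n\to\xi\vc F(\cdot/\xi)\quad\text{uniformly on compact sets.}
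\]
In particular, $\vc F\ge\vc 0$. Evaluating at the points $t_i^{(\eta_{n+k})}/\rho^n$ and using \eqref{eq:switch}, we find $\vc F(\rho^k\ovb_i)=\rho^k\ovva_i$. Moreover $\vc F(0)=\vc 0$, and $F_i$ has slope $\lambda_i-\mu_i$ on $J_i$ and slope $\lambda_i$ elsewhere. So $\vc F$ is given by both \eqref{eq:Q1} and \eqref{eq:Q2}. \qed

\section*{Appendix}

{\it Proof of Proposition~\ref{prop:shared}.}
The proofs of $t^\ssn\to\infty$, \eqref{eq:balance}, \eqref{eq:ED} and \eqref{eq:drift} remain valid for shared indices. So \eqref{eq:switch} still implies \eqref{eq:fluid}, as in Section~\ref{sec:prooffluid}, and it is enough to refute \eqref{eq:fluid}.

As $X_i$ is not constant, it has an atom $x$ with $r_i^x<\check m_{i,i}$. A.s., infinitely many visits $[s,s')$ to queue $i$ have index $x$. By \eqref{eq:ED}, a phase of such a visit that starts with $z$ customers lasts $z/\mu_i+o(s')$ and leaves $r_iz+o(s')$ customers in queue $i$. Hence
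\[
Q_i(s')=r_i^xQ_i(s)+o(s'),
\]
which is also true for $x=\infty$, when $Q_i(s')=0$. Coordinate $i$ of \eqref{eq:drift} shows that $s'=O(s)$.

Suppose that \eqref{eq:fluid} holds. For each of these visits, choose $n$ with $\rho^n\le s<\rho^{n+1}$. Along a subsequence, $(s,s')/(\rho^n\xi)\to(\sigma,\sigma')$ with $0<\sigma\le\sigma'<\infty$, and then $\ovq_i(\sigma')=r_i^x\ovq_i(\sigma)$. However, by \eqref{eq:Q2} and \eqref{eq:rec}, the function $\ovq_i$ falls from each local maximum $\rho^k\ova_{i,i}$ only to $\check m_{i,i}\rho^k\ova_{i,i}$, and these minima increase with $k$. Therefore $\ovq_i(\sigma')\ge\check m_{i,i}\ovq_i(\sigma)>0$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{Asmussen} S.~Asmussen. Some martingale methods in the limit theory of supercritical branching processes. Preprint 1976 No.~13, Institute of Mathematical Statistics, University of Copenhagen.

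\bibitem{AK} S.~Asmussen and T.~G.~Kurtz. Necessary and sufficient conditions for complete convergence in the law of large numbers. {\it Ann. Probab.} 8 (1980), 176--182.

\bibitem{FFZ} M.~Frolkova, S.~Foss and B.~Zwart. Random fluid limit of an overloaded polling model. arXiv:1301.4362 (2013). Journal version: M.~Remerova, S.~Foss and B.~Zwart, {\it Adv. Appl. Probab.} 46 (2014), 76--101.

\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson. {\it Matrix Analysis}. Cambridge University Press, 1985.

\bibitem{KS} H.~Kesten and B.~P.~Stigum. A limit theorem for multidimensional Galton--Watson processes. {\it Ann. Math. Statist.} 37 (1966), 1211--1223.

\bibitem{Klebaner} F.~C.~Klebaner. Geometric rate of growth in population-size-dependent branching processes. {\it J. Appl. Probab.} 21 (1984), 40--49.

\bibitem{KLPP} T.~G.~Kurtz, R.~Lyons, R.~Pemantle and Y.~Peres. A conceptual proof of the Kesten--Stigum theorem for multi-type branching processes. In {\it Classical and Modern Branching Processes}, Springer, 1997, 181--185.

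\bibitem{Liu} Z.~Liu, Y.~Wang, Y.~Chu and Y.~Li. Asymptotic properties of a branching-type overloaded polling network. arXiv:1701.04184 (2017).

\bibitem{MacPhee} I.~M.~MacPhee, M.~V.~Menshikov, S.~Popov and S.~Volkov. Periodicity in the transient regime of exhaustive polling systems. {\it Ann. Appl. Probab.} 16 (2006), 1816--1850.

\bibitem{Resing} J.~A.~C.~Resing. Polling systems and multitype branching processes. {\it Queueing Systems} 13 (1993), 409--426.

\bibitem{Takagi} H.~Takagi. {\it Analysis of Polling Systems}. MIT Press, 1986.

\bibitem{Vatutin} V.~Vatutin. Multitype branching processes with immigration in random environment and polling systems. arXiv:1004.4973 (2010).

\bibitem{Wang} Y.~Wang, Z.~Liu, Y.~Chu and Y.~Li. An asymptotic property of branching-type overloaded polling networks. {\it Open Math.} 17 (2019), 1476--1489.

\bibitem{Wijk} A.~C.~C.~van Wijk, I.~J.~B.~F.~Adan, O.~J.~Boxma and A.~Wierman. Fairness and efficiency for polling models with the $\kappa$-gated service discipline. {\it Performance Evaluation} 69 (2012), 274--288.

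\end{thebibliography}

\end{document}
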